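\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\G{\mathfrak G}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large\bf Multicomponent NLS with Constant Boundary Conditions\\
Squared solutions and complete integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The multicomponent nonlinear Schr\"odinger (MNLS) equations of types A.III, C.I and D.III are studied on constant backgrounds with any number of spectral thresholds. The squared solutions of their Lax operators are proved to be complete for all exponentially localized perturbations of a focusing or defocusing background. Nothing is assumed about the discrete spectrum or the thresholds. For the defocusing A.III and C.I equations whose asymptotic Lax matrix has distinct eigenvalues, action-angle variables are constructed. On an open dense set of potentials the actions are shown to be in involution and to form a complete set. The principal minors of the scattering matrix alone do not form such a set.
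\end{abstract}

\section{Introduction}

Zakharov and Shabat applied the inverse scattering method to the scalar NLS equation, first with vanishing boundary conditions \cite{ZS1} and then with constant boundary conditions (CBC) \cite{ZS2}:
\begin{equation}\label{nls}
iq_t+q_{xx}-2(|q|^2-m^2)q=0,\qquad |q|\to m\quad\text{for }x\to\pm\infty .
\end{equation}
The action-angle variables of (\ref{nls}) are described in \cite{FT}. The squared solutions of its Lax operator, which replace the Fourier exponentials, were studied in \cite{KV}. Ossi, Prinari and Yang \cite{OPY} recently showed how the end points of the spectrum enter their completeness relation.

The multicomponent theory starts with the Manakov model \cite{Man} and was linked to symmetric spaces by Fordy and Kulish \cite{FK}. The defocusing equations with CBC are
\begin{equation}\label{mnls}
iq_t+q_{xx}-2qq^\dag q+q\,q_+^\dag q_++q_+q_+^\dag q=0,\qquad \lim_{x\to\pm\infty}q=q_\pm ,
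\end{equation}
where $q$ is a matrix. Each nonzero singular value $m_k$ of $q_\pm$ produces two thresholds $\pm m_k$, at which the multiplicity of the spectrum changes. Fundamental analytic solutions (FAS) for such problems were constructed in \cite{GK,G09}, and for vector models in \cite{PAB,BKP}.

Our starting point is the paper of Gerdjikov \cite{G06}, which describes the spectra for the types C.I (called C.II there) and D.III. For $m_1>\dots>m_r>0$ it deduces from the classical $R$-matrix that the principal minors of the scattering matrix are in involution. It leaves open the completeness of the squared solutions and the complete integrability.

Completeness relations have since been obtained when $q_\pm q_\pm^\dag$ is a multiple of the identity. Atanasov and Gerdjikov \cite{AG} treat C.I and D.III, assuming that the poles are simple and that the thresholds do not contribute. Gerdjikov and Ivanov \cite{GI} treat $sp(4)$ and derive the corresponding hierarchy. Expansions around a dark-bright Manakov soliton were used in \cite{MRKF}. We know of no completeness relation for several pairs of thresholds, and of no complete set of commuting integrals for an MNLS with CBC.

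We obtain both. Theorem \ref{T1} is a completeness relation for backgrounds of any rank and with any multiplicities. It allows multiple poles, poles on the continuous spectrum and threshold resonances. It contains squared solutions for the roots orthogonal to $J$, which are not needed when all $m_k$ are equal. Theorem \ref{T2} extends the commuting family of \cite{G06} to a complete one, with one action density for each positive root.

Several tools are borrowed. The contour integration method for squared solutions comes from the vanishing case, see \cite{Kaup,G86}. The two-form on the group used in Section 5, and its reduction to $2\times2$ blocks, are due to Beals and Sattinger \cite{BS}. They also showed that $n\times n$ systems with vanishing boundary conditions need additional integrals. The real factorization we use is the root subgroup factorization of Lu \cite{Lu} and of Caine and Pickrell \cite{CP}. We prove the versions that we need.

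Section 2 introduces the Lax operators. In Section 3 we construct the FAS and prove the completeness relation. Section 4 applies it to $sp(4)$, $so(8)$ and the vector models. Section 5 treats the Hamiltonian properties, and Section 6 lists what remains open.

\section{MNLS and their Lax operators}

Let $J=\diag(1_n,-1_{n'})$, $N=n+n'$ and $\bar a=N+1-a$. For A.III we take $\g=sl(N)$. For C.I and D.III we take $n=n'=r$ and
\[
\g=\{X:X^\sharp=-X\},\quad X^\sharp=S_0X^TS_0^{-1},\quad
S_0=\sum_{a=1}^r(-1)^{a+1}(E_{a\bar a}\mp E_{\bar aa}),
\]
with the upper sign for $sp(2r)$ and the lower for $so(2r)$. The corresponding matrix group is $\G$. By $\p$ we denote the block off-diagonal part of $\g$, and by $X_\p$ the block off-diagonal part of $X$. Root vectors are normalized by $\tr(E_\alpha E_{-\alpha})=1$, and $\langle f,g\rangle=\int\tr(fg)\,dx$.

The Lax operator is
\begin{equation}\label{L}
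L\psi=i\psi_x+(Q(x)-\lambda J)\psi=0,\qquad Q(x)\in\p .
\end{equation}
We fix $\epsilon>0$ and limits $Q_\pm\in\p$ with
\[
Q_+^2=Q_-^2=-M,\qquad M=\diag(m_1^2,\dots,m_N^2),\quad m_a^2\in\mathbb C .
\]
Any diagonalizable $M$ is brought to this form by a constant block-diagonal gauge transformation. The phase space $\cM$ is the affine Banach space of $C^1$ potentials with $|Q-Q_\pm|+|Q_x|=O(e^{-\epsilon|x|})$ for $x\to\pm\infty$. The space $\cS$ consists of the $C^1$ functions $f:\mathbb R\to\p$ for which $f$ and $f_x$ decay faster than any power.

The MNLS is the compatibility condition of (\ref{L}) with $\psi_t=iV\psi$:
\begin{equation}\label{flow}
\begin{aligned}
Q_t&=iJ(Q_{xx}+2Q^3+QM+MQ),\\
V&=2\lambda(Q-\lambda J)+J(iQ_x+Q^2+M).
\end{aligned}
\end{equation}
The reduction $Q=-Q^\dag$ gives (\ref{mnls}) for the upper right block $q$, and $Q=Q^\dag$ gives the focusing equations. No reduction is assumed in Section 3.

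Put $j=\diag(j_a)$ with $j_a=\sqrt{\lambda^2-m_a^2}$. We use the same branches for equal $m_a^2$, and $j_a=\lambda$ if $m_a=0$. Define
\begin{gather*}
J(\lambda)=Jj=\diag(\nu_1,\dots,\nu_N),\qquad \xi_\alpha(\lambda)=\alpha(J(\lambda)),\\
W(x,\lambda)=(\lambda+j+JQ(x))\,\Upsilon,\qquad \Upsilon=(2j(\lambda+j))^{-1/2}.
\end{gather*}
Since $JQ=-QJ$, direct multiplication gives
\begin{equation}\label{W}
(Q-\lambda J)W+WJ(\lambda)=-J(Q^2+M)\Upsilon .
\end{equation}
So the limits $W_\pm$ of $W$ diagonalize $Q_\pm-\lambda J$. They satisfy $W_\pm^{-1}=JW_\pm J$ and belong to $\G$; for $m_a=0$ we take $\Upsilon_{aa}=1/(2\lambda)$.

\section{MNLS with CBC: the squared solutions}

\subsection{Fundamental analytic solutions}

The first lemma is a form of the conjugation lemma of \cite{MZ}.

\begin{lemma}\label{L1}
Near any $\lambda_0\in\mathbb C$ there are $\G$-valued functions $F_\pm(x,\lambda)$, holomorphic in $\lambda$ and locally in $Q\in\cM$, such that $F_\pm e^{i(Q_\pm-\lambda J)x}$ solve (\ref{L}) and $F_\pm=1+O(e^{-\epsilon|x|/2})$ uniformly for $x\to\pm\infty$.
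\end{lemma}

\begin{proof}
Let $A=i\ad(Q_+-\lambda J)$. Choose $\eta\in(\epsilon/2,\epsilon)$ so that no eigenvalue of $A(\lambda_0)$ has real part $-\eta$. Let $\Pi$ be the spectral projector of $A$ for the eigenvalues with real part below $-\eta$. In the equation
\[
F(x)=1+i\int_{x_0}^xe^{A(x-y)}\Pi\,(Q-Q_+)F\,dy-i\int_x^\infty e^{A(x-y)}(1-\Pi)(Q-Q_+)F\,dy
\]
both kernels are $O(e^{-\eta(x-y)}e^{-\epsilon y})$. For large $x_0$ it is a contraction in $L^\infty(x_0,\infty)$. This gives $F=1+O(e^{-\eta x})$ with holomorphic dependence, and the differential equation extends $F$ to all $x$. Its determinant is constant, hence equal to 1.

For C.I and D.III we have $F^\sharp F=e^{Ax}C$ with constant $C$. This matrix tends to 1 and has constant spectrum, so it is unipotent. We replace $F$ by the $\G$-valued solution $F(F^\sharp F)^{-1/2}$. The construction of $F_-$ is the same.
\end{proof}

The Jost solutions and the scattering matrix are defined locally by
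\[
\psi=F_+W_+e^{-iJ(\lambda)x},\qquad \phi=F_-W_-e^{-iJ(\lambda)x},\qquad T=\psi^{-1}\phi\in\G .
\]
They are meromorphic in $z=(\lambda-\lambda_0)^{1/4}$ near $z=0$. Another choice of $F_\pm$ replaces $T$ by
\begin{equation}\label{amb}
n_-Tn_+,\qquad (n_\pm-1)_{ab}=0\ \text{ unless }\pm\im(\nu_a-\nu_b)>0 .
\end{equation}

Let $\Sigma$ be the set of $\lambda$ at which $\nu_a-\nu_b$ is real for some pair with $\nu_a\not\equiv\nu_b$. These differences are nonconstant algebraic functions, so $\Sigma$ is a finite union of analytic arcs. It contains the singular points of $W_\pm$. A change of branches only permutes the $\nu_a$ and does not affect $\Sigma$.

For $\lambda\notin\Sigma$ we group equal $\nu_a$ into blocks and order the blocks by decreasing $\im\nu_a$. A fundamental solution $\chi$ is a FAS if $w=\chi e^{iJ(\lambda)x}$ and $w^{-1}$ are bounded on $\mathbb R$ and $w\to W_-$ for $x\to-\infty$. Equivalently, $\phi^{-1}\chi$ is block upper unitriangular and $\psi^{-1}\chi$ is block lower triangular. So the FAS is unique, and it exists exactly when the leading block minors of $T$ do not vanish. It is given by the block Gauss decomposition:
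\begin{equation}\label{gauss}
T=l\,d\,u,\qquad \chi=\phi u^{-1}=\psi\,l\,d .
\end{equation}
The factors lie in $\G$ by uniqueness of the decomposition.

\begin{lemma}\label{L2}
For large $|\lambda|$, $\lambda\notin\Sigma$, the FAS exists. With $j\sim\lambda$ and $\Upsilon\sim1/(2\lambda)$ one has $w=1+O(\lambda^{-1})$, uniformly in $x$ and locally uniformly in $Q$.
\end{lemma}

\begin{proof}
Put $w=W\Xi$. By (\ref{W}), $i\Xi_x-[J(\lambda),\Xi]+U\Xi=0$, where $U=W^{-1}J(iQ_x-Q^2-M)\Upsilon$ has $L^1$ norm $O(\lambda^{-1})$. As in \cite{BC} we solve
\[
\Xi_{ab}(x)=\delta_{ab}+i\int_{\mp\infty}^xe^{-i(\nu_a-\nu_b)(x-y)}(U\Xi)_{ab}\,dy ,
\]
with lower limit $-\infty$ if $\im(\nu_a-\nu_b)\le0$ and $+\infty$ otherwise. The exponentials have modulus at most 1. Hence $\Xi=1+O(\lambda^{-1})$ and $\Xi\to1$ for $x\to-\infty$. Finally, $W=1+O(\lambda^{-1})$.
\end{proof}

Lemma \ref{L2} reaches every unbounded component of $\mathbb C\setminus\Sigma$. For the others we need a condition:
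\begin{description}
\item[(H)] each bounded component of $\mathbb C\setminus\Sigma$ contains a point at which the FAS exists.
\end{description}
\emph{If all $m_a^2$ are real, in particular if $Q=\pm Q^\dag$, then (H) holds for every $Q\in\cM$.} Indeed,
\begin{equation}\label{prod}
(\nu_a-\nu_b)(\nu_a+\nu_b)=m_b^2-m_a^2
\end{equation}
shows that for $\nu_a\not\equiv\nu_b$ the difference is real only if $\nu_a$ and $\nu_b$ are both real. So $\Sigma$ lies in the union of $\mathbb R$ and a segment of $i\mathbb R$, and there are no bounded components.

Assume (H). A small punctured disc around any $\lambda_0$ is cut by $\Sigma$ into finitely many sectors; if $\lambda_0\notin\Sigma$, it is a single sector of angle $2\pi$. In each sector the ordering of the blocks is fixed. By the identity theorem the corresponding minors do not vanish identically, so $l,d,u$ are meromorphic in $z$ at $z=0$. By compactness and Lemma \ref{L2} there is a finite set $Z$ with the following properties:
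\begin{itemize}
\item the FAS exists outside $\Sigma\cup Z$;
\item $\Sigma\setminus Z$ consists of finitely many disjoint analytic arcs without branch points, on each of which every $\nu_a-\nu_b$ is identically zero, or nowhere real, or real with nonzero derivative;
\item the FAS continues holomorphically to each arc from either side.
\end{itemize}

\subsection{The completeness relation}

Orient the arcs, and on each arc use branches that are analytic across it. Let $\chi^+$ and $\chi^-$ be the limits of the FAS from the left and from the right. Put
\begin{gather*}
e_\alpha=(\chi E_\alpha\chi^{-1})_\p,\qquad e^\pm_\alpha=(\chi^\pm E_\alpha(\chi^\pm)^{-1})_\p,\\
\Delta(\lambda)=\{\alpha:\ \xi_\alpha\text{ is real and strictly increasing along the arc through }\lambda\}.
\end{gather*}
For $\lambda\notin\Sigma\cup Z$ and compactly supported $f$ let
\[
P(\lambda)f=\sum_{\im\xi_\alpha>0}e_{-\alpha}\langle e_\alpha,f\rangle .
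\]
In a sector at $\lambda_0$, let $\res P$ be the coefficient of $(\lambda-\lambda_0)^{-1}$ in the expansion of the kernel of $P$ in powers of $z$. Let $\vartheta$ be the angle of the sector. We set
\[
\mathcal R_{\lambda_0}=\frac i\pi\sum_{\text{sectors at }\lambda_0}\vartheta\,\res P .
\]
This operator has finite rank: its kernel is a finite sum of products of Laurent coefficients of squared solutions.

The finite part (f.p.) of an integral over $\Sigma$ is defined as follows. Restrict to $|\lambda|<\Lambda$ and remove discs of radius $\rho$ around the points of $Z$. At the end points on these discs, omit the negative powers of $\lambda-\lambda_0$ in the primitive. Then let $\rho\to0$ and $\Lambda\to\infty$.

\begin{theorem}\label{T1}
Let $Q\in\cM$ be of type A.III, C.I or D.III. Assume that all $m_a^2$ are real or, more generally, that (H) holds. Then the kernels of the $\mathcal R_{\lambda_0}$ are polynomially bounded. For every $f\in\cS$, locally uniformly in $x$,
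\begin{equation}\label{compl}
Jf=\frac1\pi\,\mathrm{f.p.}\!\int_\Sigma\sum_{\alpha\in\Delta(\lambda)}
\Big(e^-_\alpha\langle e^-_{-\alpha},f\rangle-e^+_{-\alpha}\langle e^+_\alpha,f\rangle\Big)d\lambda
+\sum_{\lambda_0\in Z}\mathcal R_{\lambda_0}f .
\end{equation}
\end{theorem}

\begin{proof}
Define the Green function by
\[
G(\lambda)f=(wYw^{-1})_\p,\qquad
Y_{ab}(x)=\int_{\mp\infty}^xe^{-i(\nu_a-\nu_b)(x-y)}(w^{-1}fw)_{ab}\,dy ,
\]
with lower limit $-\infty$ if $\im(\nu_a-\nu_b)<0$ and $+\infty$ otherwise. It depends on $\chi$ only through the spaces of solutions that are $O(|e^{-i\nu_ax}|)$ on $\mathbb R$. So it is independent of the branches and holomorphic outside $\Sigma\cup Z$. Moreover,
\begin{equation}\label{GP}
Gf=Pf-\int_x^\infty\big(\Ad(\chi(x)\chi^{-1}(y))f(y)\big)_\p\,dy
\end{equation}
as an identity of kernels, and the last kernel is entire in $\lambda$.

\emph{Large $\lambda$.} By Lemma \ref{L2}, $w^{-1}fw=f+O(|f|/|\lambda|)$. Hence the block-diagonal part of $Y$ is $O(\lambda^{-1})$. In the off-diagonal blocks $\nu_a-\nu_b=\pm2\lambda+O(\lambda^{-1})$. There we integrate the term $f$ by parts and use
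\[
\int e^{-c|x-y|}(|f|+|f_y|)\,dy\le \frac{C}{1+c},\qquad c\ge0 .
\]
We obtain $Y=O(\lambda^{-1})$ and, uniformly in $x$,
\begin{equation}\label{as}
Gf=\frac{Jf}{2i\lambda}+O\Big(\frac1{|\lambda|(1+|\im\lambda|)}\Big).
\end{equation}
Therefore $\oint_{|\lambda|=\Lambda}Gf\,d\lambda=\pi Jf+O(\Lambda^{-1}\ln\Lambda)$.

\emph{The jump.} On an arc, $\chi^\pm e^{iJ(\lambda)x}$ and their inverses are bounded, by (\ref{gauss}). So $(\chi^-)^{-1}\chi^+$ commutes with $\im J(\lambda)$. The roots with nonreal $\xi_\alpha$ then contribute equally to $P^+$ and $P^-$, and (\ref{GP}) gives
\begin{equation}\label{jump}
(G^+-G^-)f=\sum_{\alpha\in\Delta(\lambda)}\Big(e^+_{-\alpha}\langle e^+_\alpha,f\rangle-e^-_\alpha\langle e^-_{-\alpha},f\rangle\Big).
\end{equation}
All squared solutions in this sum are bounded in $x$.

\emph{The points of $Z$.} Fix a closed sector at $\lambda_0$. Express $w$ through $\phi u^{-1}$ for $x\le0$ and through $\psi ld$ for $x\ge0$. Every exponential that then occurs in the kernel of $G$ has modulus at most 1 in the sector. The remaining factors are $F_\pm^{\pm1}$, which are bounded and holomorphic, and meromorphic functions of $z$ alone. Thus for some integer $k$ every $z$-derivative of the kernel of $z^kG$ is bounded in the sector by a polynomial in $|x|+|y|$.

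By Taylor's formula, $Gf$ has an asymptotic expansion in powers of $z$ for each $f\in\cS$. Its coefficients and remainders have polynomially bounded kernels, and $\res G=\res P$ by (\ref{GP}).

\emph{Contour integration.} Let $\Sigma'$ be the part of $\Sigma$ inside $|\lambda|=\Lambda$ and outside the small discs. Cauchy's theorem gives
\[
\oint_{|\lambda|=\Lambda}Gf\,d\lambda=\sum_{\lambda_0\in Z}\oint_{|\lambda-\lambda_0|=\rho}Gf\,d\lambda-\int_{\Sigma'}(G^+-G^-)f\,d\lambda .
\]
The part of a small circle within one sector contributes $i\vartheta\res Pf+o(1)$, plus the increment of the negative powers in the primitive of $Gf$. These increments cancel exactly the end point terms omitted in the finite part. Letting $\rho\to0$ and $\Lambda\to\infty$ proves (\ref{compl}).
\end{proof}

\section{Examples on symmetric spaces}

\subsection{Real thresholds: $sp(4)$, $so(8)$ and the vector models}

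Let $Q=-Q^\dag$, and let $q_\pm$ have two distinct singular values $m_1>m_2>0$. Then $\Sigma$ consists of the real rays $|\lambda|\ge m_2$. We orient them from left to right and take $j_k\sim\lambda$.

For $sp(4)$, $\Delta(\lambda)$ contains all four positive roots if $|\lambda|>m_1$, and only $2e_2$ if $m_2<|\lambda|<m_1$. For $so(8)$ the first four exponents are $j_1,j_1,j_2,j_2$. If $|\lambda|>m_1$, then $\Delta(\lambda)$ contains the ten positive roots other than $e_1-e_2$ and $e_3-e_4$. If $m_2<|\lambda|<m_1$, it contains only $e_3+e_4$.

For the $n$-component vector model with one threshold $m$, the exponents are $\pm\sqrt{\lambda^2-m^2}$ and $n-1$ copies of $\lambda$. There are $2n-1$ roots in $\Delta(\lambda)$ for $|\lambda|>m$. The interval $(-m,m)$ contributes only discrete terms.

The roots with $\alpha(J)=0$ cannot be left out. For a constant potential, $\chi=W_+e^{-iJ(\lambda)x}$ and (\ref{compl}) is a Fourier expansion. The entries of $f$ that connect the eigenspaces $m_1^2$ and $m_2^2$ of $M$ are expanded over the wave numbers $\xi=\pm j_1\pm j_2$. By (\ref{prod}), $\pm(j_1+j_2)$ covers only $\xi^2\ge m_1^2-m_2^2$. The longer waves come from $\pm(j_1-j_2)$, that is, from roots with $\alpha(J)=0$.

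\subsection{Complex thresholds: $sp(4)$ and $so(8)$}

The indefinite reductions considered in \cite{G06} allow nonreal values $m_2^2=\overline{m_1^2}$. The continuous spectrum of $L$ then consists of the four hyperbolic arcs $\lambda^2\in m_k^2+[0,\infty)$. By (\ref{prod}), $\xi=\pm j_1\pm j_2$ satisfies
\[
4\lambda^2=\xi^2+2(m_1^2+m_2^2)+(m_1^2-m_2^2)^2\xi^{-2}.
\]
Here $(m_1^2-m_2^2)^2<0$, so for real $\xi$ the right side takes every real value. Thus $\Sigma$ is the union of the four arcs and both coordinate axes. Its complement consists of four unbounded slit quadrants, so Theorem \ref{T1} holds for every $Q\in\cM$. The axes contribute to (\ref{compl}) although they are not in the continuous spectrum of $L$.

\section{Hamiltonian properties}

From now on $Q=-Q^\dag$, and $\cM$, $\cS$ denote the corresponding real spaces. We take $\g=sp(2r)$, or $\g=sl(N)$ with $n'=r$ and $n\in\{r,r+1\}$. As in \cite{G06} we assume $m_1>\dots>m_r>0$. We order the basis so that
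\[
J(\lambda)=\diag(j_1,\dots,j_r,[\lambda],-j_r,\dots,-j_1),
\]
where the middle entry occurs only for odd $N$. In $\mathbb C_+$ and on its boundary we use the branches of Lemma \ref{L2}. Since $\partial j_k/\partial m_k^2=-1/(2j_k)$, we have $\im\nu_1>\dots>\im\nu_N$ in $\mathbb C_+$. There (\ref{gauss}) is the ordinary Gauss decomposition. With $X^\star=JX^\dag J$, the FAS in $\mathbb C_-$ is $\chi(\bar\lambda)=(\chi(\lambda)^\star)^{-1}$.

The symplectic form, the Hamiltonian vector fields and the bracket are
\[
\Omega(f,g)=-i\langle Jf,g\rangle,\qquad \Omega(X_F,\cdot)=\delta F,\qquad \{F',F\}=\delta F'(X_F).
\]
Thus $\Omega=i\int\tr(\delta q\wedge\delta q^\dag)\,dx$, and (\ref{flow}) has the Hamiltonian $\frac12\int\tr((Q^2+M)^2-Q_x^2)\,dx$.

For a positive root $\beta$, let $\iota_\beta:SL(2)\to\G$ be a root homomorphism commuting with $\dag$. Let $H_\beta$ be the coroot and $\kappa_\beta=\frac12\tr H_\beta^2$. For diagonal $\tau$ we write $\Ad(\tau)E_\beta=\tau^\beta E_\beta$. The simple roots are $\alpha_k$.

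\subsection{The action-angle variables}

Let $D_k(\lambda)$, $1\le k\le\operatorname{rank}\g$, be the leading principal minors of $T$ in $\overline{\mathbb C}_+$. Their logarithms are the integrals $\delta_k^+$ of \cite{G06}. For $Z$ we may take the thresholds, the zeros of the $D_k$ and their conjugates.

\emph{Continuous data.} Let $\lambda\in\Sigma\setminus Z$, and let $p$ be the number of $k\le r$ with $m_k>|\lambda|$. The exponent $\nu_a$ is real exactly for $p<a\le N-p$. We call these indices open; $\Delta(\lambda)$ is the set of positive roots of the open block. Write $T=l_0d_0u_0$, with the open indices forming one block and every other index a block by itself. Let $T_0$ be the open block of $d_0$, and put $\chi_0=\phi u_0^{-1}=\psi l_0d_0$.

Up to exponentially small terms, the open columns of $\chi_0$ are those of $W_-e^{-iJ(\lambda)x}$ at $-\infty$ and those of $W_+e^{-iJ(\lambda)x}d_0$ at $+\infty$. Since $\chi_0^\dag J\chi_0$ is constant, $T_0^\dag J_0T_0=J_0$, where $J_0$ is the open block of $J$. For C.I the matrix $T_0$ is also symplectic. Its leading principal minors do not vanish.

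Number the open indices from 1. Order $\Delta(\lambda)$ as $\beta_1,\dots,\beta_\ell$, beginning with
\begin{align*}
&e_1-e_2,\ e_1-e_3,\dots,\ e_1-e_{N-2p}&&\text{for A.III},\\
&e_1-e_2,\dots,\ e_1-e_{r-p},\ 2e_1,\ e_1+e_{r-p},\dots,\ e_1+e_2&&\text{for C.I},
\end{align*}
and continuing in the same way with $e_2$, $e_3$, and so on. Put $\sigma_\beta=1$ if $\beta(J)\ne0$ and $\sigma_\beta=-1$ otherwise. Lemma \ref{L3} below shows that eliminating the subdiagonal entries in this order gives
\begin{equation}\label{fact}
T_0=g_{\beta_1}\cdots g_{\beta_\ell}\,\tau,\quad
g_\beta=\iota_\beta\begin{pmatrix}a_\beta&\sigma_\beta a_\beta\bar\zeta_\beta\\ a_\beta\zeta_\beta&a_\beta\end{pmatrix},\quad
a_\beta=(1-\sigma_\beta|\zeta_\beta|^2)^{-1/2},
\end{equation}
with $\tau$ diagonal and unitary. We define
\begin{equation}\label{aa}
I_\beta(\lambda)=\frac{\kappa_\beta}\pi\ln a_\beta^2,\qquad
\theta_\beta(\lambda)=\arg\zeta_\beta+\tfrac12\arg\tau^\beta .
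\end{equation}
The angle is defined modulo $\pi$ where $\zeta_\beta\neq0$. The form $\delta\theta_\beta\wedge\delta I_\beta$ extends smoothly to $\zeta_\beta=0$.

For the Manakov model ($N=3$) the three actions on $|\lambda|>m_1$ are
\[
\frac1\pi\ln\frac{|T_{11}|^2}{1+|T_{31}|^2},\qquad
\frac1\pi\ln(1+|T_{31}|^2),\qquad
\frac1\pi\ln\frac{|T_{33}|^2}{1+|T_{31}|^2}.
\]

\emph{Discrete data.} Let $\lambda_s\in\overline{\mathbb C}_+$, not a threshold, be a simple zero of one minor $D_k$ at which the others do not vanish. Near $\lambda_s$ the block Gauss decomposition associated with $\alpha_k$ is holomorphic:
\begin{equation}\label{levi}
T=l_1d_1\,\iota_{\alpha_k}(g)\,u_1,\qquad g=\begin{pmatrix}a&b\\c&*\end{pmatrix}\in SL(2).
\end{equation}
Here $d_1$ is diagonal, $d_1^{\alpha_k}=1$, and $a$ has a simple zero at $\lambda_s$. We put
\[
\gamma_s=(c/b)(\lambda_s),\qquad \theta_s=\varpi_s\kappa_{\alpha_k}\ln\gamma_s ,
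\]
where $\varpi_s=1$ for real $\lambda_s$ and $\varpi_s=2$ otherwise. None of these data is affected by (\ref{amb}).

\emph{Thresholds.} A meromorphic map from a disc to a flag manifold is holomorphic. Near a threshold we can therefore write $W_-=\tilde W_-b_+$ and $W_+=\tilde W_+b_-$. Here $b_+$ is upper triangular, $b_-$ is lower triangular, and $\tilde W_\pm$ are $\G$-valued and holomorphic at $z=0$. Then
\[
\tilde T=b_-Tb_+^{-1}=\tilde W_+^{-1}F_+(0,\lambda)^{-1}F_-(0,\lambda)\tilde W_-
\]
is holomorphic in $z$. We call $Q$ \emph{generic} if:
\begin{description}
\item[(G1)] at every threshold the leading principal minors of $\tilde T|_{z=0}$ are nonzero;
\item[(G2)] elsewhere in $\overline{\mathbb C}_+$ the product $\prod_kD_k$ has only simple zeros, and $\im\xi_{\alpha_k}>0$ at the zeros of $D_k$;
\item[(G3)] no $\zeta_\beta$ vanishes on an interval.
\end{description}

\emph{Gradients.} For compactly supported $\delta Q$ we may keep $\psi$ fixed near $+\infty$ and $\phi$ fixed near $-\infty$. Variation of constants gives
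\begin{equation}\label{var}
T^{-1}\delta T=i\int\phi^{-1}\delta Q\,\phi\,dx,\qquad
T_0^{-1}\delta T_0=i\int(\chi_0^{-1}\delta Q\,\chi_0)_{\rm open}\,dx .
\end{equation}
The variation of $D_k$, $\lambda_s$ or $\gamma_s$ has the form $\tr(\nabla\,T^{-1}\delta T)$ with $\nabla\in\g$. These quantities are invariant under lower unitriangular factors on the left of $T$ and upper ones on the right. So $\nabla$ is upper triangular, $T\nabla T^{-1}$ is lower triangular, and $R=\phi\nabla\phi^{-1}$ is bounded in $x$. A function of $T_0$ has variation $\tr(\nabla\,T_0^{-1}\delta T_0)$ with $\nabla$ in the open block, and then $R=\chi_0\nabla\chi_0^{-1}$ is bounded. In all cases
\begin{equation}\label{grad}
\delta F=i\langle R,\delta Q\rangle,\qquad R_x=i[Q-\lambda J,R],\qquad X_F=-JR_\p .
\end{equation}
This defines $\delta F$ on $\cS$. On tangent vectors to $\cM$ it agrees with the derivative of $F$, because Lemma \ref{L1} also applies with a smaller $\epsilon$, and in that norm such vectors are limits of compactly supported ones.

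Finally, put $I_\beta[h]=\int hI_\beta\,d\lambda$, where $h$ is real and smooth, with compact support in $\{\lambda\in\Sigma\setminus Z:\beta\in\Delta(\lambda)\}$.

\begin{theorem}\label{T2}
The generic potentials form an open dense subset of $\cM$. At every generic potential the following hold.
\begin{description}
\item[a)] On $\cS$, with principal values at the real $\lambda_s$ and at infinity,
\begin{equation}\label{darb}
\Omega=\mathrm{p.v.}\!\int_\Sigma\sum_{\beta\in\Delta(\lambda)}\delta\theta_\beta\wedge\delta I_\beta\,d\lambda
+\sum_s\re(\delta\theta_s\wedge\delta\lambda_s).
\end{equation}
\item[b)] The $I_\beta[h]$ and the real and imaginary parts of the $\lambda_s$ and of the $D_k(\mu)$, $\mu\in\mathbb C_+\setminus Z$, are all in involution. Moreover, $\{\theta_s,I_\beta[h]\}=0$, and $\{\theta_\alpha(\mu),I_\beta[h]\}=\delta_{\alpha\beta}h(\mu)$ wherever $\theta_\alpha(\mu)$ is defined.
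\item[c)] The common kernel $K\subset\cS$ of all $\delta I_\beta(\lambda)$ and $\delta\lambda_s$ is Lagrangian, that is, equal to its $\Omega$-orthogonal complement. For $N\ge3$ the common kernel of the $\delta D_k(\mu)$ is not isotropic.
\item[d)] If the vector $Q_t$ in (\ref{flow}) is tangent to $\cM$, the derivatives along it are
\[
\dot I_\beta=\dot\lambda_s=\dot D_k=0,\qquad \dot\theta_\beta=2\lambda\xi_\beta(\lambda),\qquad
\dot\gamma_s=4i\lambda_s\xi_{\alpha_k}(\lambda_s)\gamma_s .
\]
\end{description}
\end{theorem}

The rest of this section contains the proof.

\subsection{A two-form on the group}

For a matrix with Gauss decompositions $X=ldu=\tilde u\tilde d\tilde l$ put
\[
\omega^+(X)=\tr(d^{-1}l^{-1}\delta l\,d\wedge\delta u\,u^{-1}),\qquad
\omega^-(X)=\tr(\tilde d^{-1}\tilde u^{-1}\delta\tilde u\,\tilde d\wedge\delta\tilde l\,\tilde l^{-1}),
\]
and $\omega=\omega^+-\omega^-$. For $g\in SL(2)$ as in (\ref{levi}),
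\begin{equation}\label{sl2}
\omega^+(g)=a^2\,\delta\frac ca\wedge\delta\frac ba=\delta c\wedge\delta b-bc\;\delta\ln\frac cb\wedge\delta\ln a .
\end{equation}
The embedding $\iota_\beta$ multiplies this form by $\kappa_\beta$.

\begin{lemma}\label{L3}
Let $T_0$ be $J_0$-unitary (and symplectic for C.I), with nonzero leading principal minors. Then the elimination produces (\ref{fact}), and $(\zeta,\tau)$ are real-analytic local coordinates on the group. For diagonal $\tau_1,\tau_2$ in the group, the map $T_0\mapsto\tau_1T_0\tau_2$ multiplies $\zeta_\beta$ by $\tau_1^{-\beta}$ and $\tau$ by $\tau_1\tau_2$. Finally,
\begin{equation}\label{om}
\omega(T_0)=2\pi i\sum_\beta\delta\theta_\beta\wedge\delta I_\beta .
\end{equation}
\end{lemma}

\begin{proof}
We first treat products of the form (\ref{fact}). The form $(X|Y)=\tr(X^{-1}\delta X\wedge\delta Y\,Y^{-1})$, familiar from the Polyakov--Wiegmann formula, satisfies
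\[
(X|Y)+(XY|Y')=(X|YY')+(Y|Y').
\]
Hence $(X_1|\dots|X_k)=\sum_i(X_1\cdots X_{i-1}|X_i)$ can be computed by grouping consecutive factors and adding the brackets within the groups. Two elements of one unipotent group have zero bracket, and $\omega^+(ldu)=(l|d|u)$.

Let $\Phi=\{\beta_1,\dots,\beta_{k-1}\}$. Suppose that $X=g_{\beta_1}\cdots g_{\beta_{k-1}}=ldu$, with $u$ in the group $N_\Phi$ generated by the roots in $\Phi$. Write $g=g_{\beta_k}=l'd'u'$. Our ordering moves the index 1 past the other indices one at a time, then the index 2, and so on. Therefore $\Phi\cup-(\Delta(\lambda)\setminus\Phi)$ is a system of positive roots. Within its unipotent group we have $ul'=l''u''$, with $l''$ lower unitriangular and $u''\in N_\Phi$.

It follows that $Xg=(ldl'')(u''d'u')$ has diagonal Gauss factor $dd'$ and upper factor in $N_{\Phi\cup\{\beta_k\}}$. This continues the induction. Also $(u|l')=(l''|u'')=0$, so
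\begin{align*}
(X|g)+\omega^+(X)+\omega^+(g)&=(l|d|u|l'|d'|u')\\
&=(ldl''|u''d'u')=\omega^+(Xg)+(d|d').
\end{align*}
The same argument applies to the opposite decompositions. The diagonal entries of the $2\times2$ matrix in (\ref{fact}) are equal, so the diagonal factors are now $d^{-1}$ and $d'^{-1}$. Subtraction gives $\omega(Xg)=\omega(X)+\omega(g)$.

For the last factor the same calculation gives $\omega(X\tau)=\omega(X)-2(d|\tau)$, where now $d=\prod_\beta a_\beta^{H_\beta}$. Thus
\[
-2(d|\tau)=i\sum_\beta\kappa_\beta\,\delta\arg\tau^\beta\wedge\delta\ln a_\beta^2 .
\]
From (\ref{sl2}) with $bc=a^2-1$ we get $\omega(g_\beta)=2\omega^+(g_\beta)=2i\kappa_\beta\,\delta\arg\zeta_\beta\wedge\delta\ln a_\beta^2$. Adding these terms proves (\ref{om}).

Now let $T_0$ be given, with first column $v$. Multiply on the left by $g_{\beta_1}^{-1},g_{\beta_2}^{-1},\dots$, running through the roots that contain $e_1$. Each $\zeta_\beta=\pm v_b/v_1$ is chosen to annihilate the current entry $v_b$ in the position of $E_{-\beta}$. The pivot $v_1$ stays nonzero, and entries already annihilated stay zero. When a root with $\sigma_\beta=1$ is reached, $v_1$ is the only remaining entry on which $J_0$ is positive. Since $v^\dag J_0v=1$, we have $|\zeta_\beta|<1$.

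We arrive at $T_0=XT'$, where the first column of $T'$ is a multiple of the first basis vector. By the group conditions $T'$ splits off the first index, and for C.I also the last. The upper Gauss factor of $X$ lies in the group generated by the roots containing $e_1$, and $T'$ normalizes this group. So $T'$ has nonzero leading principal minors, and we proceed by induction.

The resulting map $T_0\mapsto(\zeta,\tau)$ is real-analytic and has the product (\ref{fact}) as a left inverse. The dimensions agree, so it is a local diffeomorphism. The transformation rule is seen at each step of the elimination.
\end{proof}

\subsection{The symplectic form}

We prove a). For $f,g\in\cS$ put $\Gamma(\lambda)=\langle g,Gf\rangle-\langle f,Gg\rangle$. The symmetry of the FAS gives $\Gamma(\bar\lambda)=\overline{\Gamma(\lambda)}$. By (\ref{as}), the leading term of $\Gamma$ at infinity is $\Omega(f,g)/\lambda$. The contour integration of Theorem \ref{T1} yields
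\begin{equation}\label{Gam}
\Omega(f,g)=-\frac1{2\pi i}\,\mathrm{f.p.}\!\int_\Sigma(\Gamma^+-\Gamma^-)\,d\lambda
+\sum_{\lambda_0\in Z\cap\overline{\mathbb C}_+}\varpi\,\re\res_{\lambda_0}\Gamma .
\end{equation}
Here $\varpi$ is 1 at real points and 2 elsewhere, and the residues are taken from $\mathbb C_+$.

First let $f,g$ have compact support, and put $B=\int\chi^{-1}\delta Q\,\chi\,dx$. Subscripts $>$ and $<$ will denote strictly upper and strictly lower triangular parts. By (\ref{var}),
\begin{equation}\label{B}
iB=d^{-1}l^{-1}\delta l\,d+d^{-1}\delta d+\delta u\,u^{-1}.
\end{equation}
So by (\ref{GP}), $\Gamma$ differs in $\mathbb C_+$ by an entire function from
\[
\tr(B_<\wedge B_>)=-\omega^+(T).
\]
On $\Sigma\setminus Z$ write $T_0=ldu=\tilde u\tilde d\tilde l$. Then $\chi^+=\chi_0u^{-1}$ and $\chi^-=\chi_0\tilde l^{-1}$. The same calculation in the open block, with (\ref{jump}), gives $\Gamma^+-\Gamma^-=-\omega(T_0)$. By Lemma \ref{L3} this produces the integrand in (\ref{darb}).

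Near $\lambda_s$, grouping the factors in (\ref{levi}) shows that $\omega^+(T)-\kappa_{\alpha_k}\omega^+(g)$ is holomorphic. No diagonal term appears, since $d_1^{\alpha_k}=1$. At $\lambda_s$ we have $bc=-1$ and $\res\delta\ln a=-\delta\lambda_s$. By (\ref{sl2}), $\Gamma$ has at most a simple pole there, with residue $\kappa_{\alpha_k}\delta\ln\gamma_s\wedge\delta\lambda_s$.

Near a threshold, (G1) shows that $\tilde T$ has a holomorphic Gauss decomposition, with upper factor $u_2$, say. Then $\chi(0,\lambda)=F_-(0,\lambda)\tilde W_-u_2^{-1}$ up to a diagonal factor on the right, which does not affect $P$. So $\Gamma$ has no negative powers of $z$.

The jump and all expansion coefficients of $\Gamma$ are continuous bilinear forms on $\cS$. These conclusions therefore extend to all $f,g\in\cS$, and (\ref{Gam}) becomes (\ref{darb}).

\subsection{Involutivity and completeness of the integrals}

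Let $F,F'$ satisfy (\ref{grad}) with solutions $R,R'$ at $\lambda\ne\mu$. Differentiating $\tr(RR')$ gives
\begin{equation}\label{wr}
i\int_{-x}^x\tr(R'X_F)\,dy=\frac{\tr(RR')\big|_{-x}^{x}}{2(\lambda-\mu)} .
\end{equation}

\emph{The minors.} By (\ref{B}), the solution belonging to $D_k$ is $R=\chi C\chi^{-1}$ with diagonal $C$. It tends to $W_\pm CW_\pm^{-1}$ at $\pm\infty$. The solution belonging to $\overline{D_k}$ is $-R^\star$. The only nonzero entries of $Q_\pm$ are in the positions $(a,\bar a)$ and have modulus $m_a$. Hence $Q_+$ and $Q_-$ are conjugate by a constant diagonal unitary matrix, and this matrix also conjugates the two limits of each such $R$. So (\ref{wr}) tends to zero. For $\lambda=\mu$ the integrand vanishes, because $[R,R']=0$. This recovers the involutivity found in \cite{G06}.

\emph{The zeros.} By (\ref{levi}), the matrix $\nabla$ belonging to $\lambda_s$ is a nonzero multiple of $u_1^{-1}E_{\alpha_k}u_1$, and $T\nabla T^{-1}$ is a multiple of $l_1E_{-\alpha_k}l_1^{-1}$. By (G2), the corresponding solution $R_s$ decays exponentially at both ends. So the vector fields of $\re\lambda_s$ and $\im\lambda_s$ lie in $\cS$. By (\ref{wr}) they annihilate $I_\beta(\mu)$ and $D_k(\mu)$ for $\mu\notin Z$. By continuity of $\delta D_k(\mu)$ in $\mu$, they annihilate all the zeros as well.

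\emph{The continuous actions.} Let $F$ be a real smooth function of $T_0$ that is invariant under diagonal factors on both sides, such as $I_\beta$. Put $F[h]=\int hF\,d\lambda$. The invariance means that $\nabla$ and $\tilde\nabla=T_0\nabla T_0^{-1}$ have zero diagonals. On the support of $h$,
\[
R\simeq\Ad(W_-e^{-iJ(\lambda)x})\nabla\quad(x\to-\infty),\qquad
R\simeq\Ad(W_+e^{-iJ(\lambda)x})\tilde\nabla\quad(x\to\infty).
\]
The errors and their $\lambda$-derivatives are exponentially small. Only the phases $e^{\mp i\xi_\alpha x}$ with $\alpha\in\Delta(\lambda)$ occur, and $d\xi_\alpha/d\lambda>0$. Repeated integration by parts shows that $X=X_{F[h]}=-J\int hR_\p\,d\lambda$ belongs to $\cS$.

Multiply (\ref{wr}) by $h$ and integrate over $\lambda$. If $\mu$ is outside the support of $h$, the limit is zero for the same reason. Thus $X$ annihilates $\lambda_s$, $\theta_s$ and all $D_k(\mu)$ with $\mu\in\mathbb C_+$. For $\mu\in\Sigma\setminus Z$ and smooth compactly supported $\varphi$ we use
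\[
\mathrm{p.v.}\!\int\frac{\varphi(\lambda)e^{-i\xi_\alpha(\lambda)x}}{\lambda-\mu}\,d\lambda
=\mp i\pi\varphi(\mu)e^{-i\xi_\alpha(\mu)x}+o(1),\qquad x\to\pm\infty ,
\]
and its complex conjugate. Letting $F'$ run through the entries of $T_0(\mu)$, we find
\[
\delta T_0(\mu)(X)=-\frac{i\pi}2h(\mu)\,v,\qquad
v=(\tilde\nabla_>-\tilde\nabla_<)T_0+T_0(\nabla_>-\nabla_<).
\]
Since $\tilde\nabla T_0=T_0\nabla$, we have
\[
v=2T_0\nabla_>-2\tilde\nabla_<T_0=2\tilde\nabla_>T_0-2T_0\nabla_< .
\]
The first expression shows that along $v$ the factors of $T_0=ldu$ change by $\delta l\,l^{-1}=-2\tilde\nabla_<$ and $u^{-1}\delta u=2\nabla_>$. The second gives the change of the opposite factors. Substitution into $\omega^\pm$ yields
\begin{align*}
\omega^+(v,\cdot)&=-2\tr(\tilde\nabla_<\,\delta T_0T_0^{-1})-2\tr(\nabla_>T_0^{-1}\delta T_0),\\
\omega^-(v,\cdot)&=\phantom{-}2\tr(\tilde\nabla_>\,\delta T_0T_0^{-1})+2\tr(\nabla_<T_0^{-1}\delta T_0).
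\end{align*}
Therefore $\omega(v,\cdot)=-4\,\delta F$ on the group. For $F=I_\beta$, comparison with (\ref{om}) gives
\[
\delta I_\alpha(\mu)(X)=0,\qquad \delta\theta_\alpha(\mu)(X)=\delta_{\alpha\beta}h(\mu).
\]
This holds first where all $\zeta$'s are nonzero, and then by continuity on the group. Part b) is proved.

\emph{Completeness.} By (G3) and analyticity, $\zeta_\beta(\lambda)\ne0$ almost everywhere. So (\ref{darb}) shows that $K$ is isotropic. The vector fields of $I_\beta[h]$, $\re\lambda_s$ and $\im\lambda_s$ lie in $K$. A vector $\Omega$-orthogonal to them annihilates these functionals, and hence lies in $K$. Thus $K$ is Lagrangian.

For $N\ge3$ choose positive roots with $\beta+\beta'=\beta''$. Take $h\ne0$ supported in a short interval of $\lambda>m_1$ on which no $\zeta$ vanishes. By Lemma \ref{L3}, the locally defined function $F=\theta_\beta+\theta_{\beta'}-\theta_{\beta''}$ is invariant under diagonal factors on both sides. The vector fields of $F[h]$ and $I_\beta[h]$ therefore lie in $\cS$ and annihilate every $D_k(\mu)$. But $\{F[h],I_\beta[h]\}=\int h^2d\lambda\ne0$. This proves c).

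\emph{Time evolution.} Let a dot denote the derivative along $Q_t$. By the compatibility condition, $\dot\psi-iV\psi=\psi C_+$ and $\dot\phi-iV\phi=\phi C_-$, with $C_\pm$ independent of $x$. By Lemma \ref{L1} and (\ref{W}), $\Ad(e^{-iJ(\lambda)x})C_\pm\to2i\lambda J(\lambda)$ exponentially for $x\to\pm\infty$. Hence
\[
\dot T=TC_--C_+T=-2i\lambda[J(\lambda),T],
\]
up to an infinitesimal transformation (\ref{amb}). The data thus change as they do under conjugation of $T$ by $e^{-2i\lambda J(\lambda)t}$. This is d).

\subsection{Generic potentials}

By Lemmas \ref{L1} and \ref{L2}, the zeros of the $D_k$ stay in a compact set and depend continuously on $Q$. So (G1) and (G2) together are an open condition. Given these, (G3) is checked at one point of each of the finitely many intervals of $\Sigma\setminus Z$, so it is open too.

For density we may assume that the values of $Q$ on $[0,1]$ span $\p$ over $\mathbb C$, since this condition is open and dense. Then
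\begin{equation}\label{inj}
\text{a $\g$-valued solution of (\ref{grad}) with $R_\p=0$ on $[0,1]$ is zero.}
\end{equation}
Indeed, the equation makes $R$ constant on $[0,1]$, with $[Q,R]=0$. So $R$ commutes with $\p$, which generates $\g$. By (\ref{var}) and (\ref{inj}), the maps $Q\mapsto T(\lambda)$ and $Q\mapsto\tilde T|_{z=0}$ are submersions into $\G$ for complex variations supported in $[0,1]$. At finitely many given points $\lambda$, the complex span of finitely many real variations suffices. We work in such a family. A nonzero holomorphic function on it cannot vanish on an open set of real potentials.

This gives the density of (G1) at once. Next, $\prod_kD_k$ has no multiple factors as a function on $\G$. Its zero set is the union of the closures of the Bruhat cells of codimension one, and by (\ref{levi}) it vanishes to first order on each of them. Its pull-back by a submersion has no multiple factors either. So near each of the finitely many zeros, the Weierstrass polynomial of $\prod_kD_k$ in $\lambda$ has a discriminant that is not identically zero. A small real perturbation makes all zeros simple.

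Suppose now that $\xi_{\alpha_k}$ is real at a simple zero $\lambda_s$ of $D_k$; then $\lambda_s$ is real. At $-\infty$ we have $R_s\simeq\Ad(W_-e^{-iJ(\lambda_s)x})C$, where $C\ne0$ is strictly upper triangular in the open block. Since $C^\star$ is strictly lower triangular, $R_s+R_s^\star\neq0$. By (\ref{inj}) this means $\delta\im\lambda_s\ne0$. A small perturbation moves the zero off the real axis, which gives (G2).

Finally, fix $\lambda\in\Sigma\setminus Z$. By (\ref{var}) and (\ref{inj}), complex variations give all traceless values of $T_0^{-1}\delta T_0$ in the complex Lie algebra. Real variations therefore give all traceless values in the real one. By Lemma \ref{L3}, a small perturbation makes every $\zeta_\beta(\lambda)$ nonzero. Doing this at one point of each interval gives (G3), and completes the proof of Theorem \ref{T2}.

\section{Discussion}

Theorem \ref{T1} answers the completeness question of \cite{G06} for exponentially localized potentials on all focusing and defocusing backgrounds with $Q_+^2=Q_-^2$. It also covers the examples of that paper with complex thresholds. We do not know whether (H) can fail for other complex backgrounds.

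Theorem \ref{T2} proves complete integrability in the sense that the actions commute and their differentials cut out a Lagrangian subspace. It covers the Manakov model and all $sp(2r)$ models with distinct thresholds. It does not cover repeated exponents $\nu_a$. These occur for every nonzero D.III background and for vector models with three or more components, and there only Theorem \ref{T1} is established.

We have not described the range of the map from $Q$ to the action-angle variables, nor proved that it is globally invertible. Part d) concerns the MNLS vector field and does not assert that the flow preserves exponential decay. These questions require an inverse scattering theory in a larger class of potentials.

\end{document}
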